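\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\title{On the Percolation Thresholds of the Secrecy Graph in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how many eavesdroppers a high-dimensional random network can tolerate before long-range secure connectivity is lost. Legitimate nodes and eavesdroppers form independent Poisson point processes in $\mathbb{R}^d$, with density ratio $\lambda$ of eavesdroppers to nodes. Sarkar and Haenggi proved that the critical ratio for out-percolation tends to $1$ as $d\to\infty$. We find the limits for bidirectional, undirected and in-percolation, and we also allow the eavesdroppers to collude. In each case the limit is the largest eigenvalue of an explicit one-dimensional integral operator. Without collusion, the bidirectional threshold tends to $4/j_0^2\approx0.692$, where $j_0$ is the first zero of the Bessel function $J_0$. The undirected threshold tends to a second Bessel constant, approximately $1.790$. Both graphs therefore percolate at a mean degree below one. With collusion and path loss exponent $\beta d$, the in- and out-thresholds tend to $(\beta/\pi)\sin(\pi/\beta)$.
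\end{abstract}

\section{Introduction}

A wireless link can carry a secret message without a key when the receiver hears the transmitter better than the eavesdropper does~\cite{wyner}. Haenggi~\cite{haenggi} turned this condition into a network model, the secrecy graph, in which a node has a directed edge to every node that is closer to it than its nearest eavesdropper. Degree distributions and the effect of colluding eavesdroppers on single links were studied in~\cite{pbw}. The basic global question is whether the graph percolates, that is, whether secure links form an infinite path. As the edges are directed, one may ask for a path that follows them, opposes them, ignores their directions, or uses only links that are secure both ways. Each choice has its own critical eavesdropper density. Phase transitions and bounds in the plane were established in~\cite{pintowin,sarkar}, and a version with interference was treated in~\cite{vaze}.

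Exact thresholds in continuum percolation are rarely available in a fixed dimension, but they can sometimes be identified as the dimension grows. Penrose~\cite{penrose} proved that the critical mean degree of Gilbert's graph tends to one. H\"aggstr\"om and Meester~\cite{hm} treated nearest neighbor graphs, and Gou\'er\'e and Marchand~\cite{gm} treated balls with independent radii of two sizes. The closest work to ours is that of Sarkar and Haenggi~\cite{sarkar}. They showed that the out-percolation threshold of the secrecy graph is at most $1$ in every dimension and tends to $1$. This places the bidirectional threshold at or below $1$ and the undirected threshold asymptotically at or above $1$, but it identifies neither. To our knowledge, these two limits have not been determined, and no limit is known for colluding eavesdroppers.

\subsection{Approach and Contributions}

We determine the limiting threshold for all four kinds of path, with and without collusion (Theorem~\ref{thm:main}). Without collusion, the limits are $0.6916\ldots$ for bidirectional paths, $1$ for in- and out-paths, and about $1.790$ for undirected paths (Corollary~\ref{cor:bessel}). The value for out-paths is the result of~\cite{sarkar}. The limits under collusion are evaluated in Corollary~\ref{cor:collude}.

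The upper bound in~\cite{sarkar} dominates the out-component by a single-type branching process. That comparison is not sharp for bidirectional paths and does not cover undirected or in-paths. In these cases the existence of a link depends on the range of the node it leads to, and one region free of eavesdroppers enlarges many ranges at once. We instead count paths of exactly $d^2$ steps. Such a path is short enough for the ranges along it to be nearly independent. It is also long enough to start a multi-scale argument of Gou\'er\'e~\cite{gouere}, whose constants grow exponentially in $d$.

For the lower bound we project onto a plane and compare with oriented percolation, as in~\cite{penrose,hm,sarkar}. Under collusion every link depends on every eavesdropper, so the eavesdroppers cannot be revealed locally. We reveal all of them first, show that almost every location sees a typical environment, and then explore only the legitimate nodes.

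Section~\ref{sec:model} defines the graph and the candidate thresholds. Section~\ref{sec:main} proves convergence, and Section~\ref{sec:closed} evaluates the limits. Section~\ref{sec:num} discusses their values, and Section~\ref{sec:conc} concludes. Table~\ref{tab:not} collects the main symbols.

\section{System Model and Threshold Formulation}\label{sec:model}

We normalize the volume on $\mathbb{R}^d$ so that the unit ball has volume one. The legitimate nodes $\Phi_l$, called simply nodes, and the eavesdroppers $\Phi_e$ are independent homogeneous Poisson point processes (PPPs) of densities $1$ and $\lambda$. The graph below is invariant under scaling, so only this ratio matters. Write
\[
v(x,y)=|x-y|^d,\qquad \Ball(x,u)=\{y:v(x,y)<u\}.
\]
Thus $\Ball(x,u)$ is the ball of \emph{volume} $u$ around $x$. We use the Mecke formula and the Laplace functional of a PPP in their standard forms~\cite{last}.

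Let the path loss exponent be $\beta d$ with $\beta>1$ fixed, and let all receivers have the same noise power. Colluding eavesdroppers add their received powers~\cite{pbw}. Hence $x$ has a positive secrecy rate to $y$ exactly when $v(x,y)<V(x)$, where
\begin{equation}\label{eq:V}
V(x)=\Big(\sum_{e\in\Phi_e}v(x,e)^{-\beta}\Big)^{-1/\beta}.
\end{equation}
Without collusion the same condition holds with $V(x)=\min_e v(x,e)$, whatever the path loss exponent. We refer to this case as $\beta=\infty$, and we call $V(x)$ the \emph{range} of $x$.

The four kinds of connectivity correspond to four nondecreasing kernels:
\begin{itemize}
\item \textbf{Out}: $\kappa_{\rm O}(s,t)=s$. Each link is secure in the forward direction.
\item \textbf{In}: $\kappa_{\rm I}(s,t)=t$. Each link is secure in the backward direction.
\item \textbf{Bidirectional}: $\kappa_{\rm B}(s,t)=\min\{s,t\}$. Each link is secure in both directions.
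\item \textbf{Undirected}: $\kappa_{\rm U}(s,t)=\max\{s,t\}$. Each link is secure in at least one direction.
\end{itemize}
Fix $\diamond\in\{{\rm O,I,B,U}\}$ and write $\kappa=\kappa_\diamond$. A \emph{path} is a sequence of distinct nodes satisfying
\begin{equation}\label{eq:path}
v(x_{i-1},x_i)<\kappa\big(V(x_{i-1}),V(x_i)\big)\quad\text{for every } i.
\end{equation}
The network \emph{percolates} if it has an infinite path. All degrees are almost surely finite, so this is the same as having an infinite component of the corresponding kind. The probability of percolation is nonincreasing in $\lambda$ and, by ergodicity, is $0$ or $1$. The critical density $\lambda_\diamond(d)$ is the supremum of the $\lambda$ for which it is $1$.

For a fixed $x$, the numbers $v(x,e)$ form a PPP of rate $\lambda$ on $(0,\infty)$. Let $G_1<G_2<\cdots$ be such a process of rate one. Then $V(x)$ has the law of $W/\lambda$ in every dimension, where
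\begin{equation}\label{eq:W}
W=\Big(\sum_{i\ge1}G_i^{-\beta}\Big)^{-1/\beta}\quad(\beta<\infty),\qquad W=G_1\quad(\beta=\infty).
\end{equation}
Note that $0<W\le G_1$ almost surely.

For a nonnegative square-integrable random variable $\xi$, consider the operator
\begin{equation}\label{eq:T}
(Tf)(s)=\EE\{\kappa(s,\xi)f(\xi)\}
\end{equation}
on $L^2$ of the law of $\xi$. Let $\rho(\xi)=\rho_\diamond(\xi)$ be its largest eigenvalue. For O and I the operator has rank one and $\rho(\xi)=\EE\xi$. For B and U it is compact and self-adjoint with a nonnegative kernel. In that case $\rho(\xi)=\|T\|$, and there is a nonnegative eigenfunction for this eigenvalue. This operator norm is the quantity that governs random graphs with independent vertex types~\cite{bjr}. We need three of its properties.

\begin{Lemma}\label{lem:rho}
\emph{We have $\rho(c\xi)=c\rho(\xi)$ for $c>0$, and $|\rho(\xi)-\rho(\xi')|\le2\|\xi-\xi'\|_2$ under any coupling. For independent copies $\xi_0,\ldots,\xi_n$ of $\xi$,}
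\begin{equation}\label{eq:prod}
\EE\prod_{i=1}^n\kappa(\xi_{i-1},\xi_i)\le\rho(\xi)^n .
\end{equation}
\end{Lemma}

\emph{Proof:} The claims are immediate for O and I, and scaling is immediate in all cases. For B and U, $\rho(\xi)$ is also the norm of the operator with kernel $\kappa(\xi(\omega),\xi(\omega'))$ on the underlying probability space. Since $\kappa$ is $1$-Lipschitz in each argument, the kernels for $\xi$ and $\xi'$ differ by at most $2\|\xi-\xi'\|_2$ in Hilbert--Schmidt norm. The left side of (\ref{eq:prod}) is $\langle1,T^n1\rangle\le\|T\|^n$.\done

\section{Critical Densities in High Dimensions}\label{sec:main}

We now show that $\lambda_\diamond(d)\to\rho_\diamond(W)$. After a decoupling estimate, the proof has two parts: 1) exclude percolation when $\lambda>\rho(W)$, and 2) construct an infinite path when $\lambda<\rho(W)$. Throughout, $\beta$, $\diamond$ and $\lambda$ are fixed, and every statement is made for all sufficiently large $d$.

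\subsection{Decoupling of the Ranges}

Let the \emph{truncated range} $V_u(x)$ be the range computed from the eavesdroppers in $\Ball(x,u)$ only, with $V_u(x)=u$ if there are none. It is at most $u$, and it does not increase when eavesdroppers are added. If $\Ball(x,u)$ contains an eavesdropper, then
\begin{equation}\label{eq:mono}
V(x)\le V_{u'}(x)\le V_u(x)\qquad\text{for all }u'\ge u.
\end{equation}
The joint law of $V_u(x)$ and $V(x)$ does not depend on $d$ or $x$. Since $V_u(x)\le\min_e v(x,e)$, dominated convergence gives $V_u(x)\to V(x)$ in $L^2$ as $u\to\infty$. A \emph{$u$-path} is defined by (\ref{eq:path}) with $V_u$ in place of $V$.

Our main truncation level is
\[
M=d^{\,\gamma},\qquad \gamma=\max\{5,\,2/(\beta-1)\},
\]
with $\gamma=5$ when $\beta=\infty$. A ball of volume $M$ has radius at most $1.01$. Two such balls with centers at least $1/2$ apart intersect inside a ball of radius $(1.01^2-1/16)^{1/2}<0.98$. Therefore
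\begin{equation}\label{eq:overlap}
\vol\big(\Ball(x,M)\cap\Ball(y,M)\big)\le0.98^d\qquad\text{if }|x-y|\ge1/2.
\end{equation}

\begin{Lemma}\label{lem:dec}
\emph{Let $x_1,\ldots,x_q$, with $q\le d^2+1$, be fixed points at mutual distances at least $1/2$. Let $\xi_1,\ldots,\xi_q$ be independent copies of $V_M(0)$. Then the laws of $(V_M(x_i))_i$ and $(\xi_i)_i$ are within $2\lambda q^2\,0.98^d$ in total variation. Moreover, every nonnegative nondecreasing function $g$ satisfies}
\[
\EE\, g\big(V_M(x_1),\ldots,V_M(x_q)\big)\le2\,\EE\, g(\xi_1,\ldots,\xi_q).
\]
\end{Lemma}

\emph{Proof:} Let $O_i$ be the part of $\Ball(x_i,M)$ covered by the balls $\Ball(x_j,M)$ with $j<i$. By (\ref{eq:overlap}), $\sum_i\vol(O_i)\le q^2\,0.98^d$. Let $V_i'$ be the truncated range of $x_i$ when the eavesdroppers in $O_i$ are ignored. Then $V_i'\ge V_M(x_i)$, and the $V_i'$ depend on disjoint regions.

Fill each $O_i$ with its own independent PPP of dummy eavesdroppers of density $\lambda$. Let $\xi_i$ be the result of adding these to the computation of $V_i'$. The $\xi_i$ are independent copies of $V_M(0)$. They agree with the $V_M(x_i)$ unless some $O_i$ contains a real or dummy eavesdropper, which gives the first claim. The event that there is no dummy is independent of $(V_i')_i$ and has probability at least $1/2$. On this event $\xi_i=V_i'$ for all $i$, which gives the second claim.\done

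\subsection{Absence of Percolation}

Assume $\lambda>\rho(W)$, and fix $\theta$ with $\rho(W)/\lambda<\theta<1$. By Lemma~\ref{lem:rho}, $\rho(V_M(0))\le\theta$. We first count paths of moderate length.

\begin{Lemma}\label{lem:count}
\emph{Let $n=d^2$. The expected number of $M$-paths with $n$ steps that start in a set $A$ is at most $4\theta^n\vol(A)$.}
\end{Lemma}

\emph{Proof:} By the Mecke formula, we must integrate the probability that fixed points $x_0,\ldots,x_n$ satisfy the path conditions. Call an index $i$ \emph{crowded} if $|x_i-x_j|<1/2$ for some $j<i$, and let $J\subseteq\{1,\ldots,n\}$ be the set of crowded indices. Call step $i$ \emph{free} if neither $i-1$ nor $i$ is in $J$. There are at least $n-2|J|$ free steps.

The points with indices outside $J$ are mutually at least $1/2$ apart. By Lemma~\ref{lem:dec}, the probability in question is at most
\[
2\,\EE\prod_{i\text{ free}}1\{v(x_{i-1},x_i)<\kappa(\xi_{i-1},\xi_i)\}\prod_{i\text{ not free}}1\{v(x_{i-1},x_i)<M\},
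\]
where $\xi_0,\ldots,\xi_n$ are independent copies of $V_M(0)$. Fix $J$ and the $\xi_i$, and integrate over $x_n,x_{n-1},\ldots,x_1$ in this order. A crowded point contributes at most $n2^{-d}$. An uncrowded point that follows a crowded one contributes at most $M$. A free step contributes at most $\kappa(\xi_{i-1},\xi_i)$.

Different runs of consecutive free steps involve disjoint sets of the $\xi_i$, so (\ref{eq:prod}) applies to each run separately. Summing over $J$, the integral for a given $x_0$ is at most
\[
2\sum_J\theta^{\,n-2|J|}\big(Mn2^{-d}\big)^{|J|}=2\theta^n\big(1+Mn2^{-d}\theta^{-2}\big)^n\le4\theta^n .
\]
Integration over $x_0\in A$ completes the proof.\done

To pass to infinite paths we use the recursion of~\cite{gouere}, keeping track of its dependence on $d$.

\begin{Lemma}\label{lem:sub}
\emph{If $\lambda>\rho(W)$, then for all sufficiently large $d$ there is almost surely no infinite path.}
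\end{Lemma}

\emph{Proof:} Let $H(z,L)$ be the event that some $L^d$-path starts within distance $L$ of $z$ and reaches a distance greater than $4L$ from $z$. Its steps are shorter than $L$, and we may stop it at its first node beyond $4L$. Hence $H(z,L)$ depends only on the points within distance $6L$ of $z$. Put $p(L)=\PP(H(0,L))$.

Suppose that $H(0,10L)$ occurs and that every node within $50L$ of the origin has an eavesdropper closer than $L$. By (\ref{eq:mono}), the stopped path is an $L^d$-path. It therefore visits both shells $\{10L<|x|\le11L\}$ and $\{30L<|x|\le31L\}$ before passing $40L$. Choose a maximal $L$-separated set in each shell; each has at most $63^d$ points. Then $H(z_1,L)$ and $H(z_2,L)$ occur for some $z_1$ in the first set and $z_2$ in the second. These two events are independent because $|z_1-z_2|>12L$. Hence
\begin{equation}\label{eq:rec}
p(10L)\le63^{2d}p(L)^2+(50L)^de^{-\lambda L^d}.
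\end{equation}

Set $L_j=10^jd^2$. Suppose every node $x$ within $5L_0$ of the origin has an eavesdropper in $\Ball(x,M)$. Then the stopped path in $H(0,L_0)$ is an $M$-path. Its steps are shorter than $2$, so it has at least $d^2$ of them. Lemma~\ref{lem:count} gives
\[
p(L_0)\le4d^{2d}\theta^{d^2}+(5d^2)^de^{-\lambda M}.
\]
Put $a_j=63^{2d}p(L_j)$ and $b_j=63^{2d}(50L_j)^de^{-\lambda L_j^d}$. For large $d$ we have $a_0\le1/2$ and $b_j\le1/4$ for all $j$. Fix such a $d$. By (\ref{eq:rec}), $a_{j+1}\le a_j^2+b_j$, so $a_j\le1/2$ for all $j$. Then $a_{j+1}\le a_j/2+b_j$, and $b_j\to0$ gives $p(L_j)\to0$.

It remains to remove the truncation. Outside an event of probability at most $5^d(L^d+1/\lambda)e^{-\lambda L^d}$, every node $y$ has an eavesdropper closer than $\max\{L,|y|/5\}$. In that case no step of a path joins $|x|\le4L$ to $|y|>5L$, since such a pair has $|x-y|>|y|/5>L$. An infinite path that starts within $L$ of the origin then implies $H(0,L)$, by (\ref{eq:mono}). Taking $L=L_j\to\infty$ shows that infinite paths have probability zero.\done

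\subsection{Existence of Percolation}

Assume now $\lambda<\rho(W)$, and let $V_1,V_2,\ldots$ be independent copies of $W/\lambda$. For $0<a\le1\le b$, define
\[
\tilde\kappa(s,t)=\min\{b,\kappa(s,t)\}\,1\{s>a,\ t>a\}.
\]
Let $\tilde\rho$ be the largest eigenvalue of (\ref{eq:T}) with kernel $\tilde\kappa$ and $\xi=V_1$. As $a\to0$ and $b\to\infty$, we have $\tilde\rho\to\rho(W)/\lambda$. For B and U this follows from Hilbert--Schmidt convergence. For O and I it follows from $\tilde\rho=\EE\{\min\{b,V_1\};V_1>a\}$. Fix $a$ and $b$ with $\tilde\rho>1$. For every $k\ge2$,
\begin{equation}\label{eq:growth}
\EE\prod_{i=2}^k\tilde\kappa(V_{i-1},V_i)\ge\tilde\rho^{\,k+1}/b^2 .
\end{equation}
Indeed, for B and U the nonnegative normalized eigenfunction $f$ satisfies $f\le b/\tilde\rho$, and we replace $1$ by $\tilde\rho f/b$ in $\langle1,T^{k-1}1\rangle$. For O and I the left side equals $\tilde\rho^{\,k-1}\PP(V_1>a)$, and $\tilde\rho\le b\,\PP(V_1>a)\le b$.

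Let $c_0=0.15\,e^{-4}/(2\pi)$, and fix $k\ge2$ such that
\begin{equation}\label{eq:k}
c_0\,a\,\tilde\rho^{\,k+1}/(kb^2)\ge5 .
\end{equation}
The constants $a$, $b$ and $k$ do not depend on $d$.

A \emph{chain} from $x=x_0$ is a sequence of points $(x_1,\ldots,x_k)$ with $v(x_{i-1},x_i)<b$ for all $i$. Chains stay within distance $2k$ of $x$ and have total measure $b^k$. We will use two bounds on the measure of the chains that have some $x_i$, $i\ge1$, in a given set $A$. This measure is at most
\begin{eqnarray}
&&kb^{k-1}\vol(A)\qquad\text{for every }A,\label{eq:hit1}\\
&&c_d:=kb^{k-1}0.98^d\qquad\text{for }A=\Ball(z,M)\text{ with }|z-x|\ge1/2.\label{eq:hit2}
\end{eqnarray}
The first is a union bound over $i$. For the second, let $x_i$ be the first point in $A$. Its predecessor is at least $1/2$ from $z$, so (\ref{eq:overlap}) applies.

Write $x=(x',x'')\in\mathbb{R}^2\times\mathbb{R}^{d-2}$. To each \emph{site} $s\in\{0,1,2,\ldots\}^2$ we attach the cell
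\[
R_s=\{x:\ \sqrt d\,x'\in s+[0,1)^2,\ |x''|\le d\}.
\]
The \emph{successors} of $s$ are $s+(1,0)$ and $s+(0,1)$.

To separate near and distant eavesdroppers, put
\[
F(x)=\sum_{e\in\Phi_e\setminus\Ball(x,M)}v(x,e)^{-\beta},\qquad X(x)=\big(V_M(x)^{-\beta}+1/d\big)^{-1/\beta}.
\]
For $\beta=\infty$, put $F=0$ and $X=V_M$. In both cases $X(x)\le V(x)$ whenever $F(x)\le1/d$. Also, $X(x)$ converges in law to $V_1$ as $d\to\infty$. A chain is \emph{admissible} if
\[
v(x_0,x_1)<a\quad\text{and}\quad v(x_{i-1},x_i)<\tilde\kappa\big(X(x_{i-1}),X(x_i)\big)\quad(2\le i\le k).
\]
In particular, $X(x_i)>a$ for all $i\ge1$. An admissible chain satisfies (\ref{eq:path}) provided that $X(x_0)>a$ and $F\le1/d$ at $x_0,\ldots,x_k$.

For $x\in R_s$ and a successor $t$ of $s$, let $Y_t(x)$ be the measure of the admissible chains from $x$ that end in $R_t$. In computing $Y_t(x)$ we ignore the eavesdroppers within distance $1/2$ of $x$. There are none when $X(x)>a$. Note that $Y_t(x)$ is a function of $\Phi_e$ alone.

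\begin{Lemma}\label{lem:Y}
\emph{Uniformly in $s$, $t$ and $x\in R_s$, we have $\PP(Y_t(x)<3)\le e^{-d^3}$.}
\end{Lemma}

\emph{Proof:} We first show that $\EE Y_t(x)\ge4$. The chains with two points closer than $1/2$ have measure $o(1)$. An eavesdropper lies within $1/2$ of $x$ with probability $o(1)$. By Lemma~\ref{lem:dec}, we may therefore treat $X(x_1),\ldots,X(x_k)$ as independent, at a cost of $o(1)$. The probability of admissibility then depends only on the numbers $v_i=v(x_{i-1},x_i)$.

In polar coordinates, $x_i-x_{i-1}=v_i^{1/d}\omega_i$. Each $v_i$ carries Lebesgue measure, and the $\omega_i$ are independent uniform unit vectors. Let $D=x_k-x$. Let $w$ be the unit vector along $(0,x'')$, or any unit vector with $w'=0$ if $x''=0$. We claim that $x_k\in R_t$ whenever
\begin{equation}\label{eq:steer}
\sqrt d\,D'\in t+[0,1)^2-\sqrt d\,x'\qquad\text{and}\qquad\sqrt d\,\langle D,w\rangle\le-1 .
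\end{equation}
This is clear if $|x''|\le d-2k$. Otherwise $|x_k''|^2\le|x''|^2-2|x''|/\sqrt d+4k^2\le d^2$.

For fixed positive $v_1,\ldots,v_k$, the vector $\sqrt d\,(D',\langle D,w\rangle)$ converges in law to a centered Gaussian vector with covariance $kI_3$. Its law does not depend on $w$, and the convergence is uniform over boxes. The square in (\ref{eq:steer}) lies in $[-2,2]^2$, so the Gaussian probability of (\ref{eq:steer}) is at least $c_0/k$. Admissibility is an open condition on the ranges. Fatou's lemma, (\ref{eq:growth}) and (\ref{eq:k}) now give
\[
\liminf_{d\to\infty}\ \inf_{s,t,x}\EE Y_t(x)\ge\frac{c_0}{k}\,a\,\EE\prod_{i=2}^k\tilde\kappa(V_{i-1},V_i)\ge5 .
\]

For the deviation we use Wu's inequality~\cite{wu}. Let $Z$ be an integrable function of a PPP with intensity measure $\mu$. Suppose that adding a point $e$ changes $Z$ by at most $h(e)$ in absolute value, where $h\le c$ and $\int h^2\,\mathrm d\mu\le\sigma^2$. Then
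\[
\PP(Z-\EE Z>r)\le\exp\Big[-\frac{r}{2c}\ln\Big(1+\frac{cr}{\sigma^2}\Big)\Big].
\]
Take $Z=-Y_t(x)$. Put $h(e)=0$ if $|e-x|<1/2$. Otherwise let $h(e)$ be the measure of the chains that meet $\Ball(e,M)$. Then $h\le c_d$ by (\ref{eq:hit2}), and $\int h\le kb^kM$ by Fubini's theorem. With $\sigma^2=c_d\lambda kb^kM$ and $r=1$, we obtain
\[
\PP(Y_t(x)<3)\le\exp\Big[-\frac1{2c_d}\ln\Big(1+\frac1{\lambda kb^kM}\Big)\Big].
\]
This is at most $e^{-d^3}$, because $c_d$ is exponentially small and $M$ is polynomial in $d$.\done

Call a point $x$ \emph{bad} if (i) $F(x)>1/d$, or (ii) $x\in R_s$ and $Y_t(x)<3$ for some site $s$ and successor $t$. Let $R_s^+$ be the set of points within distance $2k$ of $R_s$, so that $\vol(R_s^+)\le(2d)^d$. A site $s$ is \emph{blocked} if the bad points of $R_s^+$ have volume greater than $1/d$. Under collusion these events are dependent at all distances, but they obey the following bound.

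\begin{Lemma}\label{lem:block}
\emph{Fix $\delta>0$. For all sufficiently large $d$, each fixed point is bad with probability at most $e^{-d^3/4}$, and every finite set $S$ of sites satisfies}
\[
\PP(\text{all sites of $S$ are blocked})\le\delta^{|S|}.
\]
\end{Lemma}

\emph{Proof:} Consider points $x_1,\ldots,x_q$ whose projections $x_j'$ are mutually at least $4k+10$ apart. Condition (ii) at $x_j$ depends only on the eavesdroppers within $2k+2$ of $x_j$. By Lemma~\ref{lem:Y} and independence, it holds at all $q$ points with probability at most $(2e^{-d^3})^q$.

For condition (i) we may assume $\beta<\infty$. Write $\sum_jF(x_j)=\sum_{e\in\Phi_e}g(e)$, where
\[
g(e)=\sum_jv(x_j,e)^{-\beta}\,1\{v(x_j,e)\ge M\},\qquad\int g=\frac{qM^{1-\beta}}{\beta-1}.
\]
At most one $j$ has $|x_j'-e'|<5$, and its term is at most $M^{-\beta}$. The other terms sum to at most $5^{3-\beta d}\sum|x_j'-e'|^{-3}$. The last sum is bounded by an absolute constant, because the $x_j'$ are $10$-separated in the plane. Hence $g\le2M^{-\beta}$.

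Put $\tau=M^\beta/2$, so that $e^{\tau g}-1\le2\tau g$. By Markov's inequality and the Laplace functional of $\Phi_e$, condition (i) holds at all $q$ points with probability at most
\[
\exp\Big[-q\tau\Big(\frac1d-\frac{2\lambda M^{1-\beta}}{\beta-1}\Big)\Big]\le e^{-qd^3}.
\]
Here we used $M^{1-\beta}\le d^{-2}$ and $M\ge d^5$. If all $q$ points are bad, then at least half of them satisfy the same condition. Therefore
\begin{equation}\label{eq:allbad}
\PP(x_1,\ldots,x_q\text{ are all bad})\le2^{q+1}\big(2e^{-d^3}\big)^{q/2}\le e^{-qd^3/4}.
\end{equation}
The case $q=1$ is the first claim.

Choose greedily $S'\subseteq S$ with mutual distances at least $(8k+10)\sqrt d+2$. Then $|S'|\ge|S|/(Cd)$, with $C$ depending only on $k$. Points taken from different sets $R_s^+$, $s\in S'$, are separated as (\ref{eq:allbad}) requires. Apply Markov's inequality to the product of the bad volumes of these sets. It shows that all sites of $S'$ are blocked with probability at most
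\[
\big(d\,(2d)^de^{-d^3/4}\big)^{|S'|}\le e^{-|S|d^2/(8C)}\le\delta^{|S|}.
\]
This proves the second claim.\done

We can now fix the eavesdroppers and search for a path among the legitimate nodes.

\begin{Lemma}\label{lem:super}
\emph{If $\lambda<\rho(W)$, then for all sufficiently large $d$ there is almost surely an infinite path.}
\end{Lemma}

\emph{Proof:} Condition on $\Phi_e$. We reveal $\Phi_l$ by \emph{scanning} points $y$, which means inspecting a specified part of $\Ball(y,b)$. Given the history, $\Phi_l$ remains a PPP outside the inspected region. Some points will be designated as \emph{seeds}. A seed lies in a cell, is not bad, and has $X>a$. Seeds and scanned points are called \emph{marked}. We maintain the property that each unused seed is unscanned and is at least $1/2$ from every other marked point.

\emph{1) Using one seed.} Let $x\in R_s$ be an unused seed, where $s$ is not blocked. Let $\mathcal U$ be the union of the balls $\Ball(z,b)$ over the marked points $z\ne x$. It contains everything inspected so far. Form a graph on $\{x\}\cup(\Phi_l\setminus\mathcal U)$ by joining pairs with $v<b$, and let $\mathcal N$ be the set of vertices within $k$ steps of $x$. Find $\mathcal N$ by breadth-first search, inspecting $\Ball(y,b)\setminus\mathcal U$ for each $y$ at depth less than $k$. Stop early if more than $d$ vertices are found.

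The search is \emph{clean} if $|\mathcal N|\le d$, the points of $\mathcal N$ are mutually at least $1/2$ apart, and the graph on $\mathcal N$ is a tree. For a successor $t$ of $s$, let $N_t$ count the admissible chains from $x$ to $R_t$ whose points lie in $\Phi_l\setminus\mathcal U$ and are not bad. If the search is clean, the endpoints of these chains become seeds. Otherwise no seed is produced.

In a clean search the endpoints are distinct and have depth exactly $k$, so they are unscanned. Every newly found point lies outside $\mathcal U$, and hence at distance at least $1$ from the earlier marked points other than $x$. The stated property is therefore preserved. Each search marks at most $d$ points, all in $R_s^+$.

\emph{2) The yield of one seed.} Below, $C_1$ denotes a sufficiently large constant depending only on $k$ and $b$. All expectations are conditional on $\Phi_e$ and the history.

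Two chains from $x$ form a connected graph with at most $2k$ further vertices. Integrating along a spanning tree in the Mecke formula bounds each intersection pattern by $b^{2k}$. Hence $\EE N_t^2\le C_1$. In the same way $\EE|\mathcal N|\le C_1$, so $\PP(|\mathcal N|>d)=o(1)$.

Suppose that two points $y,z\in\mathcal N$ are closer than $1/2$, with $z$ at least as deep as $y$. Their paths to $x$ in a breadth-first tree form a tree with at most $2k$ edges, in which $z$ is a leaf other than $x$. Integrating over $z$ first bounds the probability of this event by $C_12^{-d}$. Suppose instead that there is no such pair, but there is an edge $yz$ outside the tree. Then $z$ lies in $\Ball(y,b)$ and in the corresponding ball around its parent. By (\ref{eq:overlap}), the same count gives the bound $C_10.98^d$. Thus the search is clean with probability $1-o(1)$.

We will use at most $m$ seeds per site, for a constant $m$ chosen below. A ball of $\mathcal U$ can meet a chain from $x$ only if its center is within $2k+2$ of $x$. Such centers come from $O(d)$ sites, so there are $O(d^2)$ of them. By the Mecke formula, (\ref{eq:hit1}) and (\ref{eq:hit2}),
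\[
\EE N_t\ge Y_t(x)-O(d^2)\,c_d-kb^{k-1}/d\ge3-o(1).
\]
By the Cauchy--Schwarz inequality, searches that are not clean contribute $o(1)$ to this mean. The number of seeds produced in $R_t$ therefore has conditional mean at least $2$ and conditional second moment at most $C_1$.

\emph{3) Examining the sites.} Put $\delta=6^{-4}/2$ and fix an integer $m\ge2C_1/\delta$. Go through the sites $(i,j)$ in order of increasing $i+j$, breaking ties by $i$. A site is \emph{examined} if it is not blocked and its cell holds at least $m$ seeds. We then use $m$ of them, one after another. The examination \emph{fails} if one of the two successor cells receives fewer than $m$ new seeds. Chebyshev's inequality for the martingale of centered yields bounds the conditional probability of failure by $2mC_1/m^2\le\delta$.

Call a site \emph{closed} if it is blocked or its examination fails. Given $\Phi_e$, any $q$ specified sites are all examined and all fail with probability at most $\delta^q$. Together with Lemma~\ref{lem:block}, this gives
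\begin{equation}\label{eq:closed}
\PP(\text{all sites of $S$ are closed})\le(2\delta)^{|S|}=6^{-4|S|}.
\end{equation}

To start the procedure, consider the points $3\mathbf e_3,\ldots,3\mathbf e_d\in R_{(0,0)}$, where the $\mathbf e_j$ are the coordinate vectors. Their values of $X$ are independent, and each exceeds $a$ with probability bounded away from zero. With probability $1-o(1)$, none of these points is bad and at least $m$ of them have $X>a$. We take $m$ such points as the initial seeds. They need not be nodes.

\emph{4) An infinite path.} We finish with the contour argument for oriented percolation~\cite{durrett}. Let $\mathcal C$ be the smallest set of sites that contains $(0,0)$ and both successors of each of its sites that is not closed. If $\mathcal C$ is finite, the outer boundary of the union of its unit squares is a circuit through the left side of the square at $(0,0)$. There are at most $3^\ell$ such circuits of length $\ell$. Half of the edges of the circuit face up or right, and each of these belongs to a closed site. The circuit thus determines at least $\ell/4$ closed sites. By (\ref{eq:closed}),
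\[
\PP(\mathcal C\text{ is finite})\le\sum_{\ell\ge4}3^\ell6^{-\ell}=\frac18 .
\]

With positive probability, then, the initial seeds exist and $\mathcal C$ is infinite. By induction every site of $\mathcal C$ receives $m$ seeds. The chains that produced the seeds form an infinite, locally finite forest with $m$ roots, and all their steps satisfy (\ref{eq:path}). K\"onig's lemma gives an infinite branch. Deleting its root leaves an infinite path of nodes. Ergodicity raises the probability to one.\done

Lemmas~\ref{lem:sub} and~\ref{lem:super} together give our main result.

\begin{Theorem}\label{thm:main}
\emph{For every $\beta\in(1,\infty]$ and every $\diamond\in\{{\rm O,I,B,U}\}$,
\begin{equation}
\lim_{d\to\infty}\lambda_\diamond(d)=\rho_\diamond(W).
\end{equation}
Here $W$ is given by (\ref{eq:W}), and $\rho_\diamond(W)$ is the largest eigenvalue of $f\mapsto\EE\{\kappa_\diamond(\cdot,W)f(W)\}$.}
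\end{Theorem}

\section{Closed-Form Limits}\label{sec:closed}

\subsection{Non-Colluding Eavesdroppers}

For $\beta=\infty$, the variable $W$ is exponential with unit mean, and the eigenvalue problems reduce to Bessel equations. Let $j_0\approx2.40483$ be the first positive zero of $J_0$. Let $\zeta\approx1.4949$ be the positive solution of
\begin{equation}\label{eq:zeta}
\gamma_{\rm E}+\ln\frac\zeta2=\frac{K_1(\zeta)}{I_1(\zeta)},
\end{equation}
where $\gamma_{\rm E}$ is Euler's constant and $I_\nu$, $K_\nu$ are the modified Bessel functions. There is exactly one solution, since the left side increases from $-\infty$ to $\infty$ and the right side is positive and decreasing.

\begin{Corollary}\label{cor:bessel}
\emph{For non-colluding eavesdroppers, as $d\to\infty$,}
\begin{equation}
\lambda_{\rm B}(d)\to\frac4{j_0^2},\qquad\lambda_{\rm I}(d)\to1,\qquad\lambda_{\rm O}(d)\to1,\qquad\lambda_{\rm U}(d)\to\frac4{\zeta^2}.
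\end{equation}
\end{Corollary}

\emph{Proof:} For O and I the limit is $\EE W=1$. For B and U it suffices to exhibit an eigenfunction that is positive on $(0,\infty)$. Such a function is not orthogonal to the nonnegative top eigenfunction, so it has the same eigenvalue.

For B, take $f(s)=J_0(j_0e^{-s/2})$. This function is bounded and positive for $s>0$. It satisfies $f(0)=0$, $f'(\infty)=0$ and $f''(s)=-(j_0^2/4)e^{-s}f(s)$. Integrating twice gives
\[
f(s)=\frac{j_0^2}4\int_0^\infty\min\{s,t\}f(t)e^{-t}\,\mathrm dt .
\]

For U, let $c>0$ be the common value of the two sides of (\ref{eq:zeta}), and take
\[
f(s)=c\,I_0(\zeta e^{-s/2})+K_0(\zeta e^{-s/2})>0.
\]
Then $f''(s)=(\zeta^2/4)e^{-s}f(s)$, and $f'(0)=-(\zeta/2)\big(cI_1(\zeta)-K_1(\zeta)\big)=0$. The expansion $K_0(z)=-\ln(z/2)-\gamma_{\rm E}+O(z^2|\ln z|)$ and the choice of $c$ give $f(s)-s/2\to0$ as $s\to\infty$. Also $f'(s)\to1/2$, since $zK_1(z)\to1$. Hence $\int_0^\infty f''=1/2$, and
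\[
f(s)=\frac s2+\int_s^\infty(t-s)f''(t)\,\mathrm dt=\frac{\zeta^2}4\int_0^\infty\max\{s,t\}f(t)e^{-t}\,\mathrm dt .
\]
The two eigenvalues are therefore $4/j_0^2$ and $4/\zeta^2$.\done

\textit{Remark 1}: Two balls of volume $v$, each centered on the boundary of the other, have a union of volume $(2-o(1))v$. The mean bidirectional degree is thus $(1+o(1))/(2\lambda)$. The mean in- and out-degrees equal $1/\lambda$, so the mean undirected degree is $(3+o(1))/(2\lambda)$. At the respective thresholds, the bidirectional and undirected mean degrees tend to $j_0^2/8$ and $3\zeta^2/8$. Both are less than one.

\subsection{Colluding Eavesdroppers}

For finite $\beta$, the sum $W^{-\beta}$ has the stable Laplace transform $\exp[-\Gamma(1-1/\beta)u^{1/\beta}]$. Inserting it into the identity $y^{-r}=\Gamma(r)^{-1}\int_0^\infty u^{r-1}e^{-uy}\,\mathrm du$ gives
\begin{equation}\label{eq:mom}
\EE W^n=\frac{n!}{\Gamma(1+n/\beta)\,\Gamma(1-1/\beta)^n}.
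\end{equation}

\begin{Corollary}\label{cor:collude}
\emph{For colluding eavesdroppers with path loss exponent $\beta d$,
\begin{equation}\label{eq:sinc}
\lim_{d\to\infty}\lambda_{\rm O}(d)=\lim_{d\to\infty}\lambda_{\rm I}(d)=\frac\beta\pi\sin\frac\pi\beta .
\end{equation}
As $\beta\downarrow1$, all four limiting thresholds are asymptotic to $\beta-1$.}
\end{Corollary}

\emph{Proof:} Equation (\ref{eq:sinc}) follows from (\ref{eq:mom}) with $n=1$ and the reflection formula. Its right side is asymptotic to $\beta-1$. A constant $c$ has $\rho_\diamond(c)=c$, so Lemma~\ref{lem:rho} and (\ref{eq:mom}) give
\[
\Big|\frac{\rho_\diamond(W)}{\EE W}-1\Big|\le2\Big(\frac{2\,\Gamma(1+1/\beta)^2}{\Gamma(1+2/\beta)}-1\Big)^{1/2}.
\]
The right side tends to zero as $\beta\downarrow1$.\done

\textit{Remark 2}: When $\beta$ is near one, the range is set by many distant eavesdroppers and is almost the same at every node. Most secure links are then secure both ways, which is why the four thresholds merge.

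\section{Numerical Results and Discussion}\label{sec:num}

Table~\ref{tab:val} evaluates the limits of Corollary~\ref{cor:bessel} and the mean degrees of Remark~1. Requiring secrecy in both directions lowers the tolerable eavesdropper density by about $31\%$ relative to one-way forwarding. Accepting a link that is secure in either direction raises it by about $79\%$.

Setting the mean degree equal to one would predict thresholds of $1/2$ for bidirectional paths and $3/2$ for undirected paths. This rule is asymptotically correct for Gilbert's graph~\cite{penrose}, but here the true limits exceed it by $38\%$ and $19\%$. The reason is that a node reached along a link tends to have a large range, and the same range helps the path to continue.

For collusion, (\ref{eq:sinc}) equals $0.900$ at $\beta=4$, $0.637$ at $\beta=2$ and $0.413$ at $\beta=3/2$. Since the non-colluding value is $1$, these numbers are also the fractions of the tolerable density that remain when the eavesdroppers pool their observations.

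The limits should not be read as approximations for planar networks. Simulations in~\cite{pintowin} put the planar bidirectional threshold near $1/6.2\approx0.16$, far below $0.692$.

\section{Conclusions}\label{sec:conc}

We identified the high-dimensional limits of the out-, in-, bidirectional and undirected percolation thresholds of the secrecy graph, for both colluding and non-colluding eavesdroppers. Each limit is the threshold of a branching process with independent ranges, although the actual ranges are dependent, and under collusion are dependent at all distances. Without collusion, the bidirectional and undirected limits are explicit Bessel constants.

Our argument gives no rate of convergence and no new bound in the plane. It also does not determine the threshold for an infinite strongly connected subgraph, which lies between $\lambda_{\rm B}(d)$ and $\min\{\lambda_{\rm I}(d),\lambda_{\rm O}(d)\}$. Networks with fading or interference are not covered by the present model.

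\begin{table}[!t]
\caption{List of Notation}\label{tab:not}\centering
\begin{tabular}{|l|l|}\hline
$\Phi_l$, $\Phi_e$ & Nodes (density $1$) and eavesdroppers (density $\lambda$)\\
$v(x,y)$ & $|x-y|^d$\\
$\Ball(x,u)$ & Ball of volume $u$ centered at $x$\\
$\beta$ & Path loss exponent divided by $d$; $\beta=\infty$ denotes no collusion\\
$V(x)$, $V_u(x)$ & Range and truncated range of $x$\\
$W$ & Range of a fixed point when $\lambda=1$\\
$\kappa_\diamond$, $\rho_\diamond$ & Connection kernel and largest eigenvalue of its operator\\
$\lambda_\diamond(d)$ & Critical eavesdropper density\\
$M$ & Truncation volume $d^{\,\gamma}$\\\hline
\end{tabular}
\end{table}

\begin{table}[!t]
\caption{Limits as $d\to\infty$ for Non-Colluding Eavesdroppers}\label{tab:val}\centering
\begin{tabular}{|l|c|c|}\hline
Connectivity & Critical density & Mean degree at the threshold\\\hline
Bidirectional & $4/j_0^2\approx0.692$ & $j_0^2/8\approx0.723$\\
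Out~\cite{sarkar} & $1$ & $1$\\
In & $1$ & $1$\\
Undirected & $4/\zeta^2\approx1.790$ & $3\zeta^2/8\approx0.838$\\\hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{wyner} A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, pp. 1355--1387, 1975.

\bibitem{haenggi} M.~Haenggi, ``The secrecy graph and some of its properties,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2008, arXiv:0804.2249.

\bibitem{pbw} P.~C. Pinto, J.~Barros, and M.~Z. Win, ``Secure communication in stochastic wireless networks,'' arXiv:1001.3697, 2010.

\bibitem{pintowin} P.~C. Pinto and M.~Z. Win, ``Percolation and connectivity in the intrinsically secure communications graph,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~3, pp. 1716--1730, 2012.

\bibitem{sarkar} A.~Sarkar and M.~Haenggi, ``Percolation in the secrecy graph,'' \emph{Discrete Appl. Math.}, vol. 161, pp. 2120--2132, 2013.

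\bibitem{vaze} R.~Vaze and S.~Iyer, ``Percolation on the information-theoretically secure signal to interference ratio graph,'' arXiv:1308.3155, 2013.

\bibitem{penrose} M.~D. Penrose, ``Continuum percolation and Euclidean minimal spanning trees in high dimensions,'' \emph{Ann. Appl. Probab.}, vol.~6, pp. 528--544, 1996.

\bibitem{hm} O.~H\"aggstr\"om and R.~Meester, ``Nearest neighbor and hard sphere models in continuum percolation,'' \emph{Random Struct. Algorithms}, vol.~9, pp. 295--315, 1996.

\bibitem{gm} J.-B. Gou\'er\'e and R.~Marchand, ``Non-optimality of constant radii in high dimensional continuum percolation,'' \emph{Ann. Probab.}, vol.~44, pp. 307--323, 2016.

\bibitem{gouere} J.-B. Gou\'er\'e, ``Subcritical regimes in the Poisson Boolean model of continuum percolation,'' \emph{Ann. Probab.}, vol.~36, pp. 1209--1220, 2008.

\bibitem{last} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

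\bibitem{bjr} B.~Bollob\'as, S.~Janson, and O.~Riordan, ``The phase transition in inhomogeneous random graphs,'' \emph{Random Struct. Algorithms}, vol.~31, pp. 3--122, 2007.

\bibitem{wu} L.~Wu, ``A new modified logarithmic Sobolev inequality for Poisson point processes and several applications,'' \emph{Probab. Theory Relat. Fields}, vol. 118, pp. 427--438, 2000.

\bibitem{durrett} R.~Durrett, ``Oriented percolation in two dimensions,'' \emph{Ann. Probab.}, vol.~12, pp. 999--1040, 1984.

\end{thebibliography}

\end{document}
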